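\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title{Strength of plasmon resonance in three dimensions and non-optimality of the Bergman--Milton bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how strong the plasmon resonance at an eigenvalue of the Neumann--Poincar\'e operator can be, over all shapes in three dimensions. The classical upper bound is the dilute limit of an arc of the Bergman--Milton bounds for the complex permittivity of isotropic two-phase composites. The optimality of this arc has been in question since 1980. We prove that it is not optimal: for every volume fraction and every non-real contrast, the points of the arc close to its ends, other than the ends themselves, are not limits of effective permittivities. It follows that Beran's upper bound is not optimal either, and that no sequence of particles approaches the classical resonance bound for dielectric constants slightly above $-2$. The proof rests on a lower bound for the variance of the spectral measure which holds for all geometries. We also show that the classical resonance bound is sharp for dielectric constants between $-1$ and $-1/2$.
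\end{abstract}

\section{Introduction}\label{sec:intro}

The eigenvalues of the Neumann--Poincar\'e (NP) operator on the boundary of a small particle determine the negative dielectric constants at which the particle resonates. Ando and Kang \cite{AK} showed that at an eigenvalue the field generically grows like $\delta^{-1}$ as the loss $\delta$ tends to $0$, and that the growth is slower at the essential spectrum. The coefficient of $\delta^{-1}$ depends on the shape. We ask how large it can be. This question is a limiting case of an old problem on composite materials, and we treat the two together.

Let $\Omega\subset\R^3$ be a smooth bounded domain with characteristic function $\chi$. Its dielectric constant is $\epsilon_c+i\delta$, where $\epsilon_c<0$ and $\delta>0$, and that of the matrix is $1$. We take the source far away, so that the incident field is uniform. For $j=1,2,3$ let $u_\delta^j$ solve
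\beq\label{trans}
\left\{
\begin{array}{ll}
\nabla\cdot\big(1+(\epsilon_c-1+i\delta)\chi\big)\nabla u=0 \quad&\mbox{in }\R^3,\\
u(x)-x_j=O(|x|^{-2}) &\mbox{as }|x|\to\infty,
\end{array}
\right.
\eeq
and put
\beq\label{defR}
\Ecal_\delta(\Omega):=\frac{1}{3|\Omega|}\sum_{j=1}^3\|\nabla u_\delta^j\|_{L^2(\Omega)}^2,
\qquad
R(\epsilon_c):=\limsup_{\delta\to0}\ \sup_\Omega\ \delta^2\Ecal_\delta(\Omega).
\eeq
The quantity $\delta\Ecal_\delta$ is the absorbed power per unit volume, averaged over orientations. The shape in \eqref{defR} may depend on $\delta$. A sum rule \cite{FL} gives
\beq\label{classical}
R(\epsilon_c)\le\tfrac13(1-\epsilon_c)^3 .
\eeq
For $-2\le\epsilon_c<0$ this is the small loss limit of the absorption bound in \cite{Miller}. Equality holds at $\epsilon_c=-2$, where it is given by balls, and at $\epsilon_c=-1$, where it is given by long cylinders.

Now consider an isotropic composite in which a phase of permittivity $1+q$ has volume fraction $\theta$, the other phase having permittivity $1$. Bergman \cite{Bergman} and Milton \cite{Milton80,Milton81} proved that for non-real $q$ the effective permittivity lies in a lens bounded by two circular arcs. One of them is
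\beq\label{arc}
\beta_\ell(q):=1+\theta q-\frac{\theta(1-\theta)q^2}{3(1+\ell q)},\qquad
\ell=\frac{1-\theta+\eta}{3},\quad 0\le\eta\le2 .
\eeq
Its ends are attained by the Hashin--Shtrikman coated spheres, and \eqref{classical} corresponds to its limit as $\theta\to0$.

Our main result is that the arc \eqref{arc} is not optimal. For all small $\eta>0$, every composite stays at a distance at least $c\eta^4$ from $\beta_\ell(q)$, and the same happens near $\eta=2$ (Theorem \ref{thm:BM}). For real $q$ we obtain an improvement of Beran's upper bound \cite{Beran}. For particles we show that \eqref{classical} is strict on an interval $-2<\epsilon_c\le-2+c$ (Theorem \ref{thm:res}). These statements follow from a single inequality for the spectral measure (Theorem \ref{thm:var}), which needs no regularity of the geometry. In the other direction, equality holds in \eqref{classical} for $-1\le\epsilon_c\le-1/2$ (Theorem \ref{thm:lam}). The interval of non-optimality which we obtain is very short, and we do not determine the optimal bound on it.

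The optimality of the Bergman--Milton bounds has been studied since they were found. Their two-dimensional counterparts are optimal. In three dimensions five points of \eqref{arc} were shown to be attained in \cite{Milton81}; see also \cite{MiltonBook}. The closest work to ours is that of Kern, Miller and Milton \cite{KMM}. They replaced the \emph{other} arc by an optimal one, and they constructed hierarchical laminates which come very close to \eqref{arc}. To our knowledge it has remained open whether \eqref{arc} is exactly optimal. The sum rule behind \eqref{classical} also underlies the proof of the $1/6$-conjecture for NP eigenvalues in \cite{CS}.

Our proof borrows several ideas. Attainment of Hashin--Shtrikman bounds was related to the Hessian of the Newtonian potential in \cite{KM,Liu}. Information on Jacobians was used to improve planar multiphase bounds in \cite{Nesi}. We use Serre's determinant inequality \cite{Serre} in harmonic coordinates, and we build test functions from convex envelopes, which preserve supersolutions as in \cite{ALL}.

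Section \ref{sec2} introduces the spectral measures. The non-optimality results are stated in section \ref{sec3} and reduced there to the variance inequality, which is proved in section \ref{sec4}. Section \ref{sec5} treats the range where the classical bound is sharp. The determinant inequality which we need is derived in the Appendix.

\section{Neumann--Poincar\'e operator and spectral measures}\label{sec2}

The following notation is used throughout.
\begin{itemize}
\item $\T=\R^3/\mathbb{Z}^3$, and periodic means $\mathbb{Z}^3$-periodic. We write $\la f\ra=\int_\T f\,dx$, and $\|\cdot\|_p$ is the norm of $L^p(\T)$.
\item For real matrices, $X:Y=\tr(X^TY)$ and $|X|^2=X:X$. For a vector field, $(\nabla v)_{ij}=\p_jv_i$.
\item $e_1,e_2,e_3$ is the standard basis, and $a_-=\max\{-a,0\}$.
\end{itemize}

Let $\Pi$ be the orthogonal projection of $L^2(\R^3;\R^3)$ onto gradient fields. Its symbol is $\xi\xi^T/|\xi|^2$. For a bounded measurable set $\Omega$ of positive measure let $A=\chi\Pi\chi$, so that $0\le A\le1$. Let $\mu_\Omega$ be the sum of the spectral measures of $A$ at the three vectors $\chi e_j$, divided by $3|\Omega|$. It is a probability measure on $[0,1]$, and it does not change under dilations of $\Omega$. The symbol of $\Pi$ has trace $1$, so $\sum_j\|\Pi[\chi e_j]\|^2_{L^2(\R^3)}=|\Omega|$. Hence
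\beq
d\varrho_\Omega(L):=3L\,d\mu_\Omega(L)
\eeq
is also a probability measure. This is the sum rule mentioned above.

For a smooth domain, $\mu_\Omega$ is carried by the NP eigenvalues. Let $\Scal$ be the single layer potential with kernel $-1/(4\pi|x-y|)$. The NP operator $\Kcal^*$ is given by $\p_\nu\Scal[\varphi]|_-=(\Kcal^*-\frac12)[\varphi]$. It is compact and self-adjoint on mean zero densities for the inner product $-\int_{\p\Omega}\varphi\,\Scal[\psi]\,d\sigma$ \cite{KPS}. Let $\psi_k$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_k$. If $h$ is harmonic in $\Omega$, then $\Pi[\chi\nabla h]=-\nabla\Scal[\p_\nu h]$. So $\chi\nabla\Scal[\psi_k]$ is an eigenvector of $A$ with eigenvalue $\frac12-\lambda_k$, and
\beq
\mu_\Omega=\sum_k \frac{\big|\int_\Omega\nabla\Scal[\psi_k]\,dx\big|^2}{3|\Omega|(\frac12-\lambda_k)}\ \delta_{\frac12-\lambda_k}.
\eeq

Put $\ell=1/(1-\epsilon_c)$. The solution of \eqref{trans} satisfies $\nabla u=e_j-(\epsilon_c-1+i\delta)\Pi[\chi\nabla u]$. Therefore
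\beq\label{energy}
\Ecal_\delta(\Omega)=\int\frac{d\mu_\Omega(L)}{(1-L/\ell)^2+\delta^2L^2}.
\eeq
Splitting the integral at $|L-\ell|=\tau$, where $0<\tau<\ell$, we get
\beq\label{split}
\delta^2\Ecal_\delta(\Omega)\le\frac{\varrho_\Omega([\ell-\tau,\ell+\tau])}{3(\ell-\tau)^3}+\frac{\delta^2\ell^2}{\tau^2}.
\eeq
This gives \eqref{classical}.

For composites, let $\chi$ be a measurable characteristic function on $\T$ with $\theta=\la\chi\ra\in(0,1)$. Let $\Pi_\#$ be the orthogonal projection of $L^2(\T;\R^3)$ onto gradients of periodic functions, and let $\mu_j$ be the spectral measure of $A_\#=\chi\Pi_\#\chi$ at $\chi e_j$. As before,
\beq
d\varrho_\chi(L):=\frac{L}{\theta(1-\theta)}\sum_{j=1}^3d\mu_j(L)
\eeq
is a probability measure. It is the normalized sum of the spectral measures of $\Pi_\#\chi\Pi_\#$ at the vectors $\Pi_\#[\chi e_j]$. Consequently $\varrho_{1-\chi}$ is the image of $\varrho_\chi$ under $L\mapsto1-L$.

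For $q\notin(-\infty,-1]$, the effective tensor $\epsilon^*$ of the medium $1+q\chi$ satisfies $\epsilon^*_{jj}=1+q\int(1+qL)^{-1}d\mu_j$ \cite{GP}. Thus
\beq\label{rep}
\frac13\tr\epsilon^*=1+\theta q-\frac{\theta(1-\theta)q^2}{3}\int\frac{d\varrho_\chi(L)}{1+qL}.
\eeq
The arc \eqref{arc} corresponds to the point masses $\varrho_\chi=\delta_\ell$.

\section{Resonance near the eigenvalue of the ball}\label{sec3}

Coated sphere assemblages have $\varrho_\chi=\delta_{(1-\theta)/3}$. The next theorem, which is proved in section \ref{sec4}, says that this point mass cannot be moved slightly to the right without spreading.

\begin{theorem}\label{thm:var}
For every $\theta_0<1$ there is $\eta_0=\eta_0(\theta_0)>0$ with the following property. Let $\chi$ be a measurable characteristic function on $\T$ with $0<\theta\le\theta_0$. If $0<\eta\le\eta_0$ and $\ell=(1-\theta+\eta)/3$, then
\beq\label{var}
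\int(L-\ell)^2\,d\varrho_\chi(L)\ge\eta^4 .
\eeq
\end{theorem}

Its consequences for composites and for particles are as follows.

\begin{theorem}\label{thm:BM}
Let $\chi$, $\eta$ and $\ell$ be as in Theorem \ref{thm:var}. For every $q\notin\R$,
\beq\label{BMgap}
\Big|\frac13\tr\epsilon^*-\beta_\ell(q)\Big|\ge\frac{\theta(1-\theta)|q|^3\,|\Im q|}{3(1+|q|)^4}\,\eta^4 .
\eeq
If in addition $\ell=\int L\,d\varrho_\chi$, then for every real $q>-1$,
\beq\label{Berangap}
\frac13\tr\epsilon^*\le\beta_\ell(q)-\frac{\theta(1-\theta)q^4}{3(1+|q|)^3}\,\eta^4 .
\eeq
If instead $0<2-\eta\le\eta_0(1-\theta)$, both statements hold with $\eta^4$ replaced by $(2-\eta)^4$.
\end{theorem}

The right-hand side of \eqref{BMgap} does not depend on the geometry. So $\beta_\ell(q)I$ is not even a limit of effective tensors with volume fraction $\theta$, and \emph{the Bergman--Milton arc \eqref{arc} is not optimal for any $\theta\in(0,1)$ and any $q\notin\R$}. When $\ell=\int L\,d\varrho_\chi$, the number $\eta/2$ is the usual three-point parameter $\zeta_1$ of an isotropic composite, and $\beta_\ell(q)$ is Beran's upper bound \cite{Beran,MiltonBook}. Hence that bound is not optimal when $\zeta_1$ is close to, but different from, $0$ or $1$.

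\begin{theorem}\label{thm:res}
Let $0<\eta\le\eta_0(1/2)$ and $\ell=(1+\eta)/3$. For every bounded measurable $\Omega\subset\R^3$ of positive measure,
\beq\label{varOmega}
\int(L-\ell)^2\,d\varrho_\Omega(L)\ge\eta^4 .
\eeq
In particular, there is $c>0$ such that
\beq\label{Rgap}
R(\epsilon_c)\le\frac{(1-\epsilon_c)^3}{3}\left[1-\Big(\frac{2+\epsilon_c}{1-\epsilon_c}\Big)^4\right]
\quad\mbox{for }-2<\epsilon_c\le-2+c .
\eeq
\end{theorem}

\noindent{\sl Proof of Theorem \ref{thm:BM}}. By \eqref{arc} and \eqref{rep},
\[
\beta_\ell(q)-\frac13\tr\epsilon^*=\frac{\theta(1-\theta)q^3}{3(1+\ell q)^2}\int\Big[(\ell-L)+\frac{q(L-\ell)^2}{1+qL}\Big]d\varrho_\chi(L).
\]
The imaginary part of the integral is $\Im q\int(L-\ell)^2|1+qL|^{-2}d\varrho_\chi$, so \eqref{var} gives \eqref{BMgap}. If $\ell$ is the mean of $\varrho_\chi$, the first term in the bracket integrates to $0$, and we get \eqref{Berangap}. For the last statement apply Theorem \ref{thm:var} to $1-\chi$. This replaces $(\theta,\ell,\eta)$ by $(1-\theta,1-\ell,2-\eta)$. \qed

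\noindent{\sl Proof of Theorem \ref{thm:res}}. Place a small dilate of $\Omega$ in $\T$, and let $\chi$ be its characteristic function. The kernels of $\Pi_\#$ and $\Pi$ differ by a function which is smooth near the diagonal. Hence $\|\chi(\Pi_\#-\Pi)\chi\|=O(\theta)$, and the moments of $\varrho_\chi$ tend to those of $\varrho_\Omega$ as $\theta\to0$. So \eqref{varOmega} follows from \eqref{var} with $\eta$ fixed.

Since $(L-\ell)^2\le1$, it follows that $\varrho_\Omega([\ell-\tau,\ell+\tau])\le1-\eta^4+\tau^2$. We insert this in \eqref{split}, and let first $\delta$ and then $\tau$ tend to $0$. Since $\eta=3\ell-1=(2+\epsilon_c)/(1-\epsilon_c)$, we obtain \eqref{Rgap}. \qed

\section{Variance of the spectral measure}\label{sec4}

We now prove Theorem \ref{thm:var}. Put $\ell_0=(1-\theta_0)/3$. Throughout this section we assume that
\beq\label{contra}
0<\eta\le\ell_0/2,\qquad \int(L-\ell)^2\,d\varrho_\chi\le\eta^4 .
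\eeq
In particular $\ell_0\le\ell\le1/2$. We shall reach a contradiction when $\eta$ is below a threshold depending only on $\theta_0$. Constants denoted by $C$ depend only on $\theta_0$, and those denoted by $K(s)$ depend only on $\theta_0$ and $s$.

Let $N$ be a periodic solution of $\Delta N=\chi-\theta$. It belongs to $W^{2,p}(\T)$ for all $p<\infty$, and hence to $C^1$. Define
\[
P(x)=\frac\ell2|x|^2-N(x),\qquad H=\nabla^2P,\qquad Z=\chi H .
\]
Then
\beq\label{basic}
\tr H=1+\eta-\chi\in[0,2],\qquad \tr Z=\eta\chi,\qquad \|H-\ell I\|_2^2=\theta(1-\theta).
\eeq
Since $\Pi_\#[\chi e_j]=\nabla\p_jN$, we have $Ze_j=(\ell-A_\#)[\chi e_j]$. Thus
\[
\sum_j\|\Pi_\#[Ze_j]\|_2^2=\theta(1-\theta)\int(L-\ell)^2d\varrho_\chi .
\]
So \eqref{contra} says that the symmetric field $Z$ is almost divergence free:
\beq\label{div}
|\la Z:\nabla v\ra|\le\eta^2\sqrt\theta\,\|\nabla v\|_2\quad\mbox{for all } v\in H^1(\T;\R^3).
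\eeq
We have $\|Z\|_2^2=\la Z:H\ra=\ell\eta\theta-\la Z:\nabla^2N\ra$. Taking $v=\nabla N$ in \eqref{div}, we find
\beq\label{L2}
\frac{\ell_0}{2}\,\eta\theta\le\|Z\|_2^2\le\eta\theta .
\eeq

The argument has three steps. First, the $L^1$ norm of $Z$ is also of order $\eta\theta$. So the $L^2$ norm comes from points where $|Z|$ is of order one, and there $P$ is saddle shaped, because $\tr Z$ is small. Second, $P$ is almost convex outside a set of measure of order $\eta\theta$. Third, a convex envelope of $P$ gives a test field which violates \eqref{div}.

\subsection{An $L^1$ estimate}

The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:det}
Let $\gamma$ be measurable, periodic, and bounded between two positive constants, and let $m>0$. Suppose that $U-mx\in H^1(\T;\R^3)$ and $\nabla\cdot\gamma\nabla U_j=0$ for $j=1,2,3$. Then
\beq\label{det}
\big\la\gamma^{3/2}|\det\nabla U|^{1/2}\big\ra\le\Big(\frac{\la\gamma|\nabla U|^2\ra}{3m}\Big)^{3/2}.
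\eeq
\end{lemma}

\begin{lemma}\label{lem:L1}
There is $C_1$, depending only on $\theta_0$, such that $\|Z\|_1\le C_1\eta\theta$.
\end{lemma}

\pf Let $\kappa\in\{\eta,3\eta\}$. Put $\gamma=\chi+\kappa$, $m=\ell+\kappa\in[\ell_0,1]$ and $G=H+\kappa I$. Let $U$ be as in Lemma \ref{lem:det} and put $w=U-\nabla P-\kappa x$. Then $w$ is periodic and $\nabla U=G+\nabla w$. We have
\[
\gamma G=Z+\kappa(H+\chi I)+\kappa^2I,
\]
and $H+\chi I$ is divergence free because $\nabla\cdot H=\nabla\tr H=-\nabla\chi$. Testing the equation for $U$ with $w$ and using \eqref{div}, we get
\[
\la\gamma|\nabla w|^2\ra=-\la Z:\nabla w\ra\le\eta^2\sqrt{\theta/\kappa}\,\la\gamma|\nabla w|^2\ra^{1/2}.
\]
Hence
\beq\label{west}
\la\gamma|\nabla w|^2\ra\le\eta^3\theta,\qquad \|\nabla U-mI\|_2\le2\sqrt\theta .
\eeq
Since $U$ minimizes the energy, \eqref{basic} and \eqref{L2} give
\[
\la\gamma|\nabla U|^2\ra\le\la\gamma|G|^2\ra\le2\|Z\|_2^2+6\kappa^2\theta+\kappa(3m^2+\theta)\le3m^2\kappa(1+C\theta).
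\]
So the right-hand side of \eqref{det} is at most $\kappa^{3/2}(m^{3/2}+C\theta)$.

We next bound from below the contribution of $\{\chi=0\}$ to the left-hand side. For all matrices $Y$,
\[
|\det(mI+Y)|^{1/2}\ge m^{3/2}+\tfrac12m^{1/2}\tr Y-C|Y|^2 .
\]
Indeed, for $|Y|\le\ell_0/2$ this is Taylor's formula, and otherwise the right-hand side is negative if $C$ is large. Take $Y=\nabla U-mI$. It has mean zero, so \eqref{west} gives $|\la(1-\chi)\tr Y\ra|=|\la\chi\tr Y\ra|\le C\theta$. The contribution of $\{\chi=0\}$ is therefore at least $\kappa^{3/2}(m^{3/2}-C\theta)$. We conclude that
\beq\label{detchi}
\la\chi|\det\nabla U|^{1/2}\ra\le C\eta^{3/2}\theta .
\eeq

Let $E$ be the set where $\chi=1$ and $|\nabla w|>\eta/2$ for at least one of the two values of $\kappa$. By \eqref{west}, $|E|\le8\eta\theta$. So $\int_E|Z|\le3\eta\theta$ by \eqref{L2}. The set where $|Z|<28\eta$ contributes at most $28\eta\theta$ to $\|Z\|_1$.

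At any remaining point we have $\chi=1$ and $t:=|H|\ge28\eta$. Let $h_1\le h_2\le h_3$ be the eigenvalues of $H$. Their sum is $\eta$, so
\[
\min\{h_3,-h_1\}\ge\tfrac12\big(t/\sqrt3-\eta\big)\ge t/4 .
\]
For one of the two values of $\kappa$ we have $|h_2+\kappa|\ge\eta$. The singular values of $\nabla U$ differ from the numbers $|h_j+\kappa|$ by at most $\eta/2$. So for that value of $\kappa$,
\[
|\det\nabla U|\ge(t/8)^2\,\eta/2 .
\]
By \eqref{detchi}, these points contribute at most $C\eta\theta$ to $\|Z\|_1$. \qed

\subsection{Convexity of the potential}

\begin{lemma}\label{lem:dir}
For every unit vector $e$, the function $H_{ee}=e\cdot He$ satisfies
\beq\label{dir}
\|(H_{ee})_-\|_2^2\le\|Z\|_1 .
\eeq
\end{lemma}

\pf By continuity we may assume that $e$ is parallel to a lattice vector, so that the lines in direction $e$ are closed in $\T$. Let $P^e$ be obtained from $P$ by taking the convex envelope on each such line. The function $d=P-P^e\ge0$ is continuous and periodic, and it is $C^1$ along these lines. Put
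\[
v=\p_eP,\qquad V=\p_eP^e,\qquad w=v-V=\p_ed .
\]
On each line $V$ is nondecreasing, and it is locally constant where $d>0$.

For $\tau\in\R^3$ write $f^\tau=f(\cdot+\tau)$. The difference $V^\tau-V$ is periodic. On each line $\p_eV^\tau$ is a nonnegative measure and $d\,\p_eV=0$. Integration by parts along the closed lines therefore gives $\la w(V^\tau-V)\ra\le0$. Replacing $\tau$ by $-\tau$ and translating, we also have $\la w^\tau(V-V^\tau)\ra\le0$. Adding the two inequalities we get $\la(w^\tau-w)(V^\tau-V)\ra\ge0$, that is,
\[
\|w^\tau-w\|_2^2\le\la(w^\tau-w)(v^\tau-v)\ra .
\]
It follows that $w\in H^1(\T)$ and
\beq\label{wdir}
\|\nabla w\|_2^2\le\la\nabla w\cdot\nabla v\ra=-\la\p_ew\,\Delta N\ra=-\la\chi\,\p_ew\ra .
\eeq
On $\{d>0\}$ we have $\p_ew=H_{ee}$ a.e. On $\{d=0\}$ we have $w=0$, hence $\nabla w=0$ and $H_{ee}=\p_eV\ge0$ a.e. Thus $(H_{ee})_-\le|\p_ew|\le|H_{ee}|$, and \eqref{dir} follows from \eqref{wdir}. \qed

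For $0<s\le1$ define the closed periodic set
\[
\Ccal_s=\Big\{x:\ P(x+h)\ge P(x)+\nabla P(x)\cdot h-\frac s2|h|^2\ \mbox{ for all }h\in\R^3\Big\}.
\]

\begin{lemma}\label{lem:contact}
We have $|\T\setminus\Ccal_s|\le K(s)\eta\theta$.
\end{lemma}

\pf For a symmetric matrix $X$, let $n(X)$ be the negative part of its least eigenvalue. There is $\omega=\omega(s)\in(0,1]$ with the following property. If $f\in W^{2,1}(B_2)$ satisfies $0\le\Delta f\le2$, and the average of $n(\nabla^2f)$ over the ball $B_2$ is at most $\omega$, then
\beq\label{almost}
f(h)\ge f(0)+\nabla f(0)\cdot h-s/2\quad\mbox{for }|h|=1 .
\eeq
Otherwise there are functions $f_k$ which violate \eqref{almost} and satisfy $n(\nabla^2f_k)\to0$ in $L^1(B_2)$. Since $|\nabla^2f_k|\le2+6n(\nabla^2f_k)$, they are bounded in $L^1(B_2)$ after subtraction of affine functions. By interior elliptic estimates, a subsequence converges in $C^1_{\rm loc}(B_2)$. The limit is convex, which is a contradiction.

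Apply \eqref{almost} to $f(z)=r^{-2}P(x+rz)$ for all $r>0$. We find that $x\in\Ccal_s$ whenever the Hardy--Littlewood maximal function of $n=n(H)$ is at most $\omega$ at $x$. By the weak type inequality,
\beq\label{weak}
|\T\setminus\Ccal_s|\le\frac C\omega\int_{\T\cap\{n>\omega/2\}}n\,dx .
\eeq
By \eqref{basic}, the largest eigenvalue of $H$ is at most $2+2n$. So at a point where $n>0$ we have $H_{ee}\le-n/2$ for all $e$ in a spherical cap of area at least $n/(C(1+n))$. Integrating \eqref{dir} over the unit sphere, we get
\[
\Big\la\frac{n^3}{1+n}\Big\ra\le C\|Z\|_1 .
\]
The right-hand side of \eqref{weak} is therefore at most $C\omega^{-3}\|Z\|_1$. Lemma \ref{lem:L1} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:var}}

Let $\eta\le s\le1$. Put $\phi=P+\frac s2|x|^2$, and let $\widetilde\phi$ be the convex envelope of $\phi$ in $\R^3$. It is the infimum of the functions $\sum t_i\phi(\cdot+z_i)$ over all finite convex combinations with $\sum t_iz_i=0$. Each of these functions has Laplacian at most $5$, so $\Delta\widetilde\phi\le5$. Since $\widetilde\phi$ is convex, $0\le\nabla^2\widetilde\phi\le5I$. Moreover $\phi-\widetilde\phi$ is periodic, and $\nabla\widetilde\phi=\nabla\phi$ on $\Ccal_s$.

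Let $F=\widetilde\phi+\frac s2|x|^2$. Its Legendre transform $F^*$ satisfies $\frac16I\le\nabla^2F^*\le\frac1sI$. Our test field is
\beq\label{test}
v(x):=\nabla F^*\big(\nabla P(x)+2sx\big)-x .
\eeq
Both $\nabla F$ and $\nabla P+2sx$ differ from $(\ell+2s)x$ by periodic maps, so $v$ is periodic. The two maps agree on $\Ccal_s$, and $\nabla F^*=(\nabla F)^{-1}$, so $v=0$ on $\Ccal_s$.

Mollify $F^*$, apply the chain rule, and take a weak-$*$ limit of the Hessians evaluated at $\nabla P+2sx$. This shows that $v\in H^1(\T;\R^3)$ and
\beq\label{gradv}
\nabla v=B(H+2sI)-I,\qquad \tfrac16I\le B\le\tfrac1sI,
\eeq
for a measurable symmetric matrix field $B$. Also $\nabla v=0$ a.e.\ on $\Ccal_s$. By \eqref{basic} and Lemma \ref{lem:contact}, $\|\nabla v\|_2\le K(s)\sqrt\theta$. So \eqref{div} gives
\beq\label{work}
\int_{\T\setminus\Ccal_s}Z:\nabla v\,dx\le K(s)\eta^2\theta .
\eeq

For $h\in\R$ and $b\in[\frac16,\frac1s]$ we have
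\beq\label{scalar}
h(h+2s)b\ge\frac{h^2}{12}-3\min\{|h|,s\}.
\eeq
This is clear for $h\ge0$. For $h\le-2s$ the left-hand side is at least $(h^2-2s|h|)/6\ge h^2/12-s^2/3$. For $-2s<h<0$ it is at least $-2\min\{|h|,s\}$, while $h^2/12\le\min\{|h|,s\}$.

At a point where $\chi=1$, choose a basis in which $H$ is diagonal, with entries $h_j$. By \eqref{gradv} and \eqref{scalar},
\beq\label{point}
Z:\nabla v=\sum_{j=1}^3h_j(h_j+2s)B_{jj}-\eta\ge\frac{|Z|^2}{12}-9\min\{|Z|,s\}-\eta .
\eeq
The inequality between the two ends is trivially true where $\chi=0$. For $0<a<\sqrt s$ put
\[
J(a,\sqrt s)=\int_{\T\cap\{a<|Z|\le\sqrt s\}}|Z|\,dx .
\]
We have $\min\{|Z|,s\}\le a+\sqrt s\,|Z|$ unless $a<|Z|\le\sqrt s$. So \eqref{work} and \eqref{point} yield
\[
\frac1{12}\int_{\T\setminus\Ccal_s}|Z|^2dx\le K(s)\eta^2\theta+(9a+\eta)|\T\setminus\Ccal_s|+9\sqrt s\,\|Z\|_1+9J(a,\sqrt s).
\]
Almost everywhere on $\Ccal_s$ we have $\nabla^2\phi=\nabla^2\widetilde\phi\ge0$, that is, $H\ge-sI$. Since $\tr Z\le\eta\le s$, it follows that $|Z|\le4s$ there. Hence $\int_{\Ccal_s}|Z|^2\le4s\|Z\|_1$. Combining these estimates with \eqref{L2} and Lemmas \ref{lem:L1} and \ref{lem:contact}, we arrive at
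\beq\label{window}
\frac{\ell_0}2\,\eta\theta\le\big[C_2\sqrt s+K_2(s)(a+\eta)\big]\eta\theta+108\,J(a,\sqrt s).
\eeq
Here $C_2$ depends only on $\theta_0$, and $K_2(s)$ only on $\theta_0$ and $s$.

Fix an integer $M>432C_1/\ell_0$. Choose $1\ge s_1>s_2>\dots>s_{M+1}>0$ successively so that
\[
C_2\sqrt{s_1}\le\ell_0/8,\qquad K_2(s_k)\sqrt{s_{k+1}}\le\ell_0/16\quad(1\le k\le M).
\]
These numbers depend only on $\theta_0$. Let $\eta_0=\min\{\ell_0/2,s_{M+1}\}$, and suppose that \eqref{contra} holds for some $\eta\le\eta_0$. Then \eqref{window} with $s=s_k$ and $a=\sqrt{s_{k+1}}$ gives
\[
J(\sqrt{s_{k+1}},\sqrt{s_k})\ge\frac{\ell_0}{432}\,\eta\theta,\qquad k=1,\dots,M .
\]
The sets of integration are disjoint. So $\|Z\|_1\ge M\ell_0\eta\theta/432>C_1\eta\theta$, which contradicts Lemma \ref{lem:L1}. \qed

\section{Resonance near the essential spectrum}\label{sec5}

The essential spectrum of the NP operator corresponds to $\epsilon_c=-1$. On an interval beginning at this value the classical bound cannot be improved. The construction follows the principle used in \cite{Milton81,KMM}: one makes the poles of an anisotropic composite coincide, and then applies Schulgasser's laminations \cite{Schulgasser}.

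\begin{theorem}\label{thm:lam}
Let $0<\theta\le2/3$ and $(2+\theta)/4\le\eta\le\min\{1,2-2\theta\}$, and let $\ell=(1-\theta+\eta)/3$. There is a laminate of finite rank, with volume fraction $\theta$ and geometry independent of $q$, whose effective tensor is $\beta_\ell(q)I$. Moreover,
\beq\label{Rsharp}
R(\epsilon_c)=\tfrac13(1-\epsilon_c)^3\quad\mbox{for }-1\le\epsilon_c\le-1/2 .
\eeq
\end{theorem}

\pf When two diagonal tensors are laminated with normal $e_j$, the $j$th entries are averaged harmonically and the other entries arithmetically \cite{Allaire,MiltonBook}. Suppose that a material with volume fraction $\vartheta$ has $j$th entry $1+\vartheta q/(1+L_jq)$. Laminate it with the matrix phase, with normal $e_j$, until the volume fraction is $\vartheta'$. The new $j$th entry has the same form, with $(\vartheta,L_j)$ replaced by $(\vartheta',L_j+\vartheta-\vartheta')$. Any other entry of this form keeps its value of $L$. We call this operation dilution in direction $e_j$.

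The assumptions imply $\eta/2\le\ell$ and $\theta\le2(\eta-\ell)$. Dilute the pure phase $1+q$ in direction $e_3$ to the fraction $\eta$. This gives a material $M_1$ with $(L_1,L_2,L_3)=(0,0,1-\eta)$. Dilute $M_1$ in direction $e_2$ to the fraction $\eta-\ell$. This gives $M_2$ with $(L_1,L_2,L_3)=(0,\ell,1-\eta)$.

Now laminate $M_1$ and $M_2$ with normal $e_1$, in the proportions $p=(\eta-\ell)/\ell$ and $1-p$. The result has volume fraction $2(\eta-\ell)$ and diagonal entries
\[
\frac{(1+\eta q)(1+(\eta-\ell)q)}{1+\ell q},\qquad
1+p\eta q+\frac{(1-p)(\eta-\ell)q}{1+\ell q},\qquad
1+\frac{2(\eta-\ell)q}{1+(1-\eta)q}.
\]
Dilute it in direction $e_3$ to the fraction $\theta$. Then $L_3$ becomes $1+\eta-2\ell-\theta=\ell$, and the entries are
\[
1+\theta q-\frac{w_jq^2}{1+\ell q},\qquad w_1=w_2=\frac{\theta(2\ell-\eta)}2,\quad w_3=\theta\ell .
\]
Since $w_1+w_2+w_3=\theta(1-\theta)$, their mean is $\beta_\ell(q)$.

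Write this tensor as $(a,a,b)$. Laminating it with its rotation $(a,b,a)$, with normal $e_1$ and in the proportions $2:1$, gives $(a,\beta_\ell,(a+2b)/3)$. Laminating the latter with its rotation $((a+2b)/3,\beta_\ell,a)$, with normal $e_2$ and in equal proportions, gives $\beta_\ell I$.

To prove \eqref{Rsharp}, fill a ball $D$ with this laminate. Laminates of finite rank are $H$-limits of two-phase mixtures, and under $H$-convergence the fields and the fluxes converge weakly \cite{Allaire}. So there are measurable sets $\Omega_n\subset D$, with $|\Omega_n|\to\theta|D|$, whose dipole moments tend to that of the homogenized ball for every rational $q>0$. In terms of spectral measures this reads
\[
\int\frac{d\mu_{\Omega_n}(L)}{1+qL}\ \longrightarrow\ \frac{3(\beta_\ell(q)-1)}{\theta q(\beta_\ell(q)+2)} .
\]
Let $\ell_*=1/(1-\epsilon_c)\in[\frac12,\frac23]$. Let $\theta\to0$, and choose admissible values of $\eta$ tending to $3\ell_*-1$. Then the right-hand side tends to $1-q/(3(1+\ell_*q))$. A diagonal argument gives sets for which
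\[
\mu_{\Omega_n}\rightharpoonup\Big(1-\frac1{3\ell_*}\Big)\delta_0+\frac1{3\ell_*}\,\delta_{\ell_*}.
\]
The moments of $\mu_\Omega$ are continuous under $L^1$ convergence of $\chi$. Any bounded measurable set can be approximated in this sense by finitely many balls joined by thin tubes. So the $\Omega_n$ may be taken to be smooth domains. By \eqref{energy}, $\sup_\Omega\delta^2\Ecal_\delta(\Omega)\ge1/(3\ell_*^3)$ for every $\delta>0$. Together with \eqref{classical} this gives \eqref{Rsharp}. \qed

Thus equality holds in \eqref{classical} at $\epsilon_c=-2$, fails immediately to the right of $-2$, and holds again from $-1$ to $-1/2$. We expect that it fails on all of $(-2,-1)$, but we have not proved this.

\section*{Appendix: Proof of the determinant inequality}

We use the following theorem of Serre \cite[Theorem 2.1]{Serre}. If $S$ is a periodic, integrable, divergence free field of positive semidefinite symmetric $3\times3$ matrices, then
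\[
\la(\det S)^{1/2}\ra\le(\det\la S\ra)^{1/2}.
\]

In Lemma \ref{lem:det} we may assume $m=1$ by scaling. Then $U$ defines a map from $\T$ to $\T$. Let $a=\gamma\nabla U\nabla U^T$, and let $S$ be the push-forward of the matrix measure $a\,dx$ under $U$. It is positive semidefinite and has total mass $\la a\ra$. For $g\in C^\infty(\T)$,
\[
\sum_k\int\p_kg\,dS_{jk}=\la\gamma\nabla U_j\cdot\nabla(g\circ U)\ra=0,
\]
so $S$ is divergence free. The mollifications of $S$ converge a.e.\ to the density $S^{ac}$ of its absolutely continuous part. Applying Serre's theorem to them and using Fatou's lemma, we get
\[
\la(\det S^{ac})^{1/2}\ra\le(\det\la a\ra)^{1/2}\le\Big(\frac13\la\gamma|\nabla U|^2\ra\Big)^{3/2}.
\]

A Sobolev map agrees, together with its gradient, with a $C^1$ map outside a set of arbitrarily small measure \cite{EG}. Hence, up to a null set, $\{\det\nabla U\ne0\}$ is a disjoint union of countably many measurable sets $E_k$, on each of which $U$ agrees with a $C^1$ diffeomorphism. The push-forward of $a\,dx|_{E_k}$ has a density $S_k$ with $S_k(U(x))=a(x)/|\det\nabla U(x)|$ for $x\in E_k$. So $\det S_k(U(x))=\gamma(x)^3/|\det\nabla U(x)|$.

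We have $S^{ac}\ge\sum_kS_k$. By Minkowski's determinant inequality, $(\det)^{1/2}$ is monotone and superadditive on positive semidefinite $3\times3$ matrices. The change of variables formula now gives
\[
\la(\det S^{ac})^{1/2}\ra\ge\sum_k\la(\det S_k)^{1/2}\ra=\sum_k\int_{E_k}\gamma^{3/2}|\det\nabla U|^{1/2}dx .
\]
This proves \eqref{det}. \qed

\end{document}
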